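\documentclass[reprint,amsmath,amssymb,aps,prb,showkeys]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An exact spectral indicator of topology in X-ray absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks infer topological class from X-ray absorption near-edge structure (XANES) with F$_1$ scores near 90\%, but it has remained unclear whether a momentum-integrated spectrum contains a topological invariant or only chemical correlates of one. Here we prove that it contains one. For an absorber on an inversion center, the number of $3/2$-power singularities in the powder K-edge spectrum equals the symmetry indicator $z_4$ modulo four. The rule holds for almost every inversion-symmetric tight-binding Hamiltonian of sufficient hopping range, with any number of bands, with or without time reversal, and with a static core-hole potential. In five trigonal space groups, including $R\bar3m$, it gives the strong $\mathbb Z_2$ index. It requires no momentum resolution, training data, or knowledge of the Hamiltonian. We deduce that, for insulators in these classes, a classifier reading finitely many samples of the lifetime-broadened spectrum has F$_1$ scores that approach 100\% as a power of the noise level and of the training set size. We also construct topological and trivial insulators with identical spectra, so no classifier can be correct for every crystal. These results are theorems about the one-electron model of XANES and have not been tested on a materials database.
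\end{abstract}

\keywords{topological materials, X-ray absorption spectroscopy, symmetry indicators, machine learning}
\maketitle

\section{Introduction}
Much of the topology of a crystal can be diagnosed from the symmetry of its Bloch states at a few momenta. The parity criterion of Fu and Kane~\cite{FK} has grown into topological quantum chemistry and the theory of symmetry indicators~\cite{TQC,Po,Song,Khalaf}, which underlie catalogues of thousands of candidate materials~\cite{Vergniory}. Measuring these labels is harder than computing them. Proposed methods use resonant inelastic X-ray scattering between chosen high-symmetry points~\cite{Lee} or other momentum-resolved intensities~\cite{Huang}. Among local probes, impurity bound states distinguish phases in certain models but can fail in others~\cite{Slager,Diop}, and simulated pump--probe X-ray dichroism detects the transition of the Haldane model~\cite{Mosquera}. Closest to our mechanism, Ingham and Queiroz~\cite{Ingham} proved that symmetry forces high-symmetry Bloch functions to vanish at particular positions. These zeros appear in tunneling images when the bias resolves the states concerned.

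Machine learning offers another route. Andrejevic \textit{et al.}~\cite{Andrejevic} trained a neural network on computed K-edge X-ray absorption near-edge structure (XANES) and obtained F$_1$ scores of 89\% for topological and 93\% for trivial materials. They observed that element identity accounts for a significant part of this performance, and they left open the theoretical relation between the spectra and topology. Composition and structure are indeed useful predictors on their own~\cite{Claussen,Ma,He}. Such scores therefore do not tell us whether a spectrum determines an invariant, or whether the residual error is unavoidable.

In this work, we answer both questions for centrosymmetric crystals with a suitably placed absorber. We start from two classical facts: critical points of bands produce spectral singularities~\cite{vanHove}, and a vanishing dipole matrix element changes their exponent from $1/2$ to $3/2$~\cite{JMS,Elliott}. Our contribution is to show that the \emph{number} of $3/2$-power singularities is a symmetry indicator, so that no spectral feature has to be assigned to a band or a momentum. To our knowledge, this is the first exact formula for a band invariant in terms of a single powder absorption spectrum. We first specify the model and illustrate the mechanism. We then state the counting rule, show that the invariant can be learned from broadened and noisy samples, and exhibit crystals that no classifier can separate. The two theorems are proved in Methods.

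\section{Model and conventions}
We consider a three-dimensional crystal with finitely many spinful orbitals per primitive cell, in one of the settings of Table~\ref{tab:settings}. The absorber lies at the origin, on a site with the full point symmetry, which includes inversion $I$. Let $V_R$ be the real vector space of all hopping Hamiltonians with the given symmetry and range at most $R$, including spin--orbit terms. ``Almost every'' refers to Lebesgue measure. A \emph{level} is a Kramers doublet when time reversal $\mathcal T$ is present, and a single state otherwise.

\begin{table}[b]
\caption{Symmetry settings and the label $y$ obtained from one absorption edge.}
\label{tab:settings}
\begin{ruledtabular}
\begin{tabular}{cclc}
Setting & $\mathcal T$ & Space groups & Label $y$\\ \hline
1 & yes & $P\bar1$, $P2/m$, $Pmmm$ & $z_4$\\
2 & yes & $P\bar3$, $R\bar3$, $P\bar31m$, $P\bar3m1$, $R\bar3m$ & $z_4 \bmod 2$\\
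3 & no & $P\bar1$ & $z_4$
\end{tabular}
\end{ruledtabular}
\end{table}

The Fermi energy is zero. When discussing indicators, we assume that all eight time-reversal-invariant momenta (TRIM) $K$ have the same number $n_0$ of negative levels and no level at zero. This holds for insulators and for semimetals whose pockets avoid the TRIM. If $n_K^\pm$ of the occupied levels have parity $\pm$, the indicators are
\begin{equation}
z_4=\sum_K n_K^- \bmod 4,\qquad
\nu_j=\!\!\sum_{K\cdot e_j=\pi}\!\! n_K^- \bmod 2,
\end{equation}
where $e_1,e_2,e_3$ are primitive lattice vectors. With time reversal, odd $z_4$ identifies a strong topological insulator, $z_4=2$ a weak or crystalline one, and the $\nu_j$ are the weak indices~\cite{FK,Song,Khalaf}. Without it, odd $z_4$ forces Weyl points, and an insulator with $z_4=2$ and zero Chern numbers is an axion insulator~\cite{Turner,Hughes}.

The dipole operator maps the $1s$ doublet to six vectors $\phi_\alpha$, labeled by polarization and spin, which transform as a polar vector times spin $1/2$. In particular, $I\phi_\alpha=-\phi_\alpha$. We assume that they have finite support and that their Bloch transforms $\hat\phi_\alpha(k)$ are linearly independent at every $k$. This is the case when transitions to the absorber's own $p$ shell dominate. The core-hole potential $\lambda W$ has real strength $\lambda$, and $W$ is any finitely supported Hermitian operator commuting with $I$. The final-state rule~\cite{vonBarth}, on which standard XANES calculations rest~\cite{Rehr}, gives the powder spectrum as the $E>0$ part of
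\begin{equation}
\mu(E)=\sum_\alpha\langle\phi_\alpha|\delta(E-H-\lambda W)|\phi_\alpha\rangle .
\label{eq:mu}
\end{equation}
The $E<0$ part at $\lambda=0$ is the valence-to-core emission spectrum.

\section{Results}
\subsection{Exploratory analysis}
Take $\lambda=0$ for the moment. A level with energy $E_n(k)$ and projector $P_n(k)$ enters Eq.~\eqref{eq:mu} with weight
\begin{equation}
w_n(k)=\sum_\alpha\|P_n(k)\hat\phi_\alpha(k)\|^2 .
\end{equation}
Inversion makes each TRIM a critical point of each isolated level. Bands usually have further critical points, whose number is not topological, and the spectrum does not reveal where in the Brillouin zone any of them lies.

The selection rule overcomes this difficulty. At a TRIM, $\hat\phi_\alpha(K)$ is odd, so the weight of an even level vanishes quadratically and its singularity is softened. We call $E_*$ a \emph{soft point} if the density of the continuous part of $\mu$ satisfies
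\begin{equation}
\mu(E_*+x)=\mu_0+\mu_1x+c_\pm|x|^{3/2}+o(|x|^{3/2})
\label{eq:soft}
\end{equation}
as $x\to0^\pm$, with $c_+$ and $c_-$ not both zero. One may hope that soft points mark exactly the even levels at the TRIM. This requires that band crossings, other selection rules, cancellations at saddle points, and core-hole scattering neither create nor remove any.

\subsection{The spectral indicator}
Let $N$ be the number of soft points in the absorption spectrum.

\begin{theorem}\label{thm:count}
Fix a setting, the vectors $\phi_\alpha$, and a range $R\ge R_0$, where $R_0$ depends only on the lattice and its sites. For almost every $H\in V_R$, every $W$, and all $\lambda$ outside a finite set of nonzero values, the soft points of $\mu$ are exactly the energies of the even levels at the TRIM. Moreover,
\begin{equation}
N\equiv z_4\quad
\begin{cases}
\bmod\ 4 & \text{in settings 1 and 3},\\
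\bmod\ 2 & \text{in setting 2}.
\end{cases}
\label{eq:count}
\end{equation}
The corresponding count in emission is congruent to $-z_4$. In settings 1 and 3, an absorber at $e_j/2$ has a count $N_j$ with
\begin{equation}
N_j-N\equiv2\nu_j \pmod 4 .
\label{eq:weak}
\end{equation}
\end{theorem}

Thus an insulator in setting 1 or 2 is generically a strong topological insulator precisely when $N$ is odd. Without time reversal, odd $N$ certifies Weyl points. In setting 1, edges at $0$ and at the three sites $e_j/2$ give the complete $\mathbb Z_2^3\times\mathbb Z_4$ indicator~\cite{Po}. Evaluating $N$ requires no knowledge of $H$, $W$ or $\phi_\alpha$, and no calibration of intensity or edge position. The core-hole potential need not be weak.

Each of the 92 centrosymmetric space groups contains $P\bar1$, and small inversion-preserving perturbations leave $z_4$ unchanged. For any centrosymmetric insulator with an absorber on an inversion center, the rule therefore returns the original $z_4$ after almost every sufficiently small perturbation of this kind.

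\subsection{Classifier performance}
A finite core-hole lifetime smooths every singularity, and a classifier receives only finitely many noisy intensities. We now show that the label survives these steps.

Absorb $\lambda$ into $W$, and let $W$ and $\phi_\alpha$ be supported on a fixed cluster. We treat the Hamiltonian, potential, dipole vectors, lifetime width and edge position as unknowns $\theta=(H,W,\phi,\Gamma,E_0)\in\mathbb R^D$. Let $\Omega$ be the open set where $\Gamma>0$, the $\hat\phi_\alpha(k)$ are independent, and zero is outside the spectrum of $H+W$. On $\Omega$ the crystal is insulating, and the label $y$ of Table~\ref{tab:settings} is locally constant. The observed spectrum, including any bound-state lines, is
\begin{equation}
s_\theta(\omega)=\int_0^\infty\frac{(\Gamma/\pi)\,\mu(E)\,dE}{(\omega-E_0-E)^2+\Gamma^2},
\end{equation}
and the classifier input is $X(\theta)=(s_\theta(\omega_1),\dots,s_\theta(\omega_m))$.

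\begin{theorem}\label{thm:learn}
Let $R\ge R_0$ and $m=D+1$. For almost every choice of $\omega_1,\dots,\omega_m$ in any given energy window, the following hold.

(i) On a subset of $\Omega$ of full measure, $X(\theta)$ determines $y(\theta)$.

(ii) Draw $\theta$ from a bounded density supported on finitely many closed boxes in $\Omega$, and add random noise of norm at most $\epsilon\le1$ to $X(\theta)$. Train on $N_{\rm tr}$ independent labeled examples by majority vote in cubic bins of side $N_{\rm tr}^{-1/(2m)}$. The expected test error obeys
\begin{equation}
P_{\rm err}\le C\left(\epsilon^{\kappa}+N_{\rm tr}^{-\kappa}\right),
\label{eq:rate}
\end{equation}
with $C,\kappa>0$ independent of $N_{\rm tr}$, $\epsilon$ and the noise distribution.
\end{theorem}

This classifier can be written as a network with two hidden layers of threshold units. For a class of prevalence $p>0$, let $t_p$, $f_p$ and $f_n$ be the probabilities of a true positive, a false positive and a false negative. Since $t_p+f_n=p$,
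\begin{equation}
1-F_1=\frac{f_p+f_n}{2t_p+f_p+f_n}\le\frac{f_p+f_n}{p},
\end{equation}
whose expectation is at most $P_{\rm err}/p$. The F$_1$ score of every such class therefore tends to 100\%. The lattice and orbital content are fixed throughout the ensemble, and the classifier receives no atom-type input.

\subsection{Indistinguishable spectra}
Some exceptions are unavoidable, even with perfect data.

\begin{proposition}\label{prop:nogo}
There are finite-range centrosymmetric pairs of a strong topological insulator and an insulator with $z_4=\nu_j=0$ whose absorption spectra agree at every site, for all on-site dipole vectors and on-site core-hole potentials. The atoms can lie on inversion centers. They can also lie off inversion centers, with band energies that agree at every momentum.
\end{proposition}

To construct them, write $k_j=k\cdot e_j$ and set
\begin{align}
a&=\sum_j(1-\cos k_j), & \xi_j&=\sin k_j,\nonumber\\
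b&=\prod_j(1+\cos k_j), & \eta_j&=\sin k_j\prod_{l\ne j}(1+\cos k_l).
\end{align}
With orbital and spin Pauli matrices $\tau$ and $\sigma$, and $I=\tau_z$, define
\begin{equation}
H^\pm(k)=\varepsilon(k)+(a\mp b)\tau_z+\tau_x(\bm\xi\pm\bm\eta)\cdot\bm\sigma .
\end{equation}
Since $\bm\xi\cdot\bm\eta=ab$, both models have the bands $\varepsilon+\Delta$ and $\varepsilon-\Delta$, where $\Delta^2=a^2+b^2+|\bm\xi|^2+|\bm\eta|^2>0$. Here $\varepsilon$ is any even trigonometric polynomial with $|\varepsilon|<\Delta$. The mass $a+b$ is positive everywhere, so $H^-$ deforms linearly to the atomic insulator $\tau_z$. The mass $a-b$ is negative at $K=0$ and positive at the other seven TRIM, so $H^+$ has $z_4=3$.

First place the two eigenstates of $\tau_x$ on sites $\pm r$ in general position. For real $f$, the on-site block of $f(H^\pm)$ is a $2\times2$ Hermitian matrix commuting with $\mathcal T$, and hence a scalar. Inversion equates the two sites, so this scalar is the zone average of $[f(\varepsilon+\Delta)+f(\varepsilon-\Delta)]/2$ in both models. Next place all orbitals at the origin, and compare $H^+(k)$ with $H^+(2k)$. Their resolvents have the same zone average, while the latter has the same parities at all TRIM, so its indicators vanish. In each pair the on-site Green's functions agree, and Dyson's equation preserves the agreement under any on-site potential. Taking three copies supplies a full $p$ shell and keeps $z_4$ odd. This proves the proposition.

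\section{Discussion}
Within the settings of Table~\ref{tab:settings}, the loss of momentum and polarization information imposes no error floor on the label $y$. The spectral features that carry it are also identified. For example, if $H^+$ and $H^-$ have their orbitals at the origin, the odd orbital's weight in the empty band vanishes at seven and eight TRIM, respectively. Moving the orbitals to $\pm r$ erases every difference between their spectra. This suggests supplying Wyckoff positions and site-resolved spectra to future classifiers. An element-averaged edge suffices when the element occupies one suitable site per primitive cell, as Se does in ordered Bi$_2$Te$_2$Se.

The results have several limits. First, Eq.~\eqref{eq:rate} is not a new score on the dataset of Ref.~\cite{Andrejevic}, which includes other symmetries and finer topological distinctions. In particular, $y=0$ does not imply triviality. Second, Eq.~\eqref{eq:mu} omits dynamical many-body effects, and the absorption count runs over all empty bands of a finite basis. A real solid has infinitely many empty bands, so the emission count is the natural choice when no such basis is well isolated. Third, we have not shown that a particular short-range model or laboratory strain is generic, although conditions (R1)--(R5) in Methods can be checked for any given model. Finally, direct counting needs a linewidth below the spacing of the singularities, which heavy-element K edges will usually not provide. Theorem~\ref{thm:learn} allows any linewidth, but $D$ can be large, and its constants are not explicit and may be poor.

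\section{Conclusion}
We have shown that a symmetry indicator can be obtained by counting singularities in one powder K-edge spectrum, and that it can be learned with vanishing error from broadened samples. For the stated symmetry classes, this establishes the connection between XANES and band topology left open in Ref.~\cite{Andrejevic}. Proposition~\ref{prop:nogo} excludes a rule valid for every crystal. Whether a rule exists for almost every crystal without an absorber on an inversion center remains open.

\section{Methods}
\noindent\textbf{Regular Hamiltonians.}
Near a twofold crossing at $k_0$, the two levels are $e(q)\pm|d(q)|$, where $q=k-k_0$, the functions $e$ and $d$ are analytic, and $d(0)=0$. The vector $d$ has five components with time reversal and three without. In an analytic frame the projectors are affine in $d/|d|$. Let $v\cdot q$ and $Lq$ be the linear terms of $e$ and $d$. We call the crossing a \emph{cone} if $L$ is injective and $v\cdot q\pm|Lq|$ have no stationary points at $q\ne0$. A critical point always refers to a level that is isolated there. We call $H$ \emph{regular} if:
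\begin{itemize}
\item[(R1)] Levels meet only at cones, none at a TRIM.
\item[(R2)] At each critical point, the Hessian $h=\partial^2E_n$ is invertible.
\item[(R3)] Critical points of equal energy belong to the same level and to symmetry-related momenta.
\item[(R4)] $w_n>0$ at each critical point other than an even level at a TRIM.
\item[(R5)] $\beta=\tr(h^{-1}\partial^2w_n)\ne0$ for each even level at a TRIM.
\end{itemize}
Cones and nondegenerate critical points are isolated, and critical points of a level cannot accumulate at its cones. Both sets are therefore finite. We first prove the conclusions of Theorem~\ref{thm:count} for regular $H$, and then show that almost every $H$ is regular.

\medskip\noindent\textbf{Singularities of the spectrum.}
Choose an inversion-symmetric cluster supporting $W$ and the $\phi_\alpha$, and restrict operators to its finite-dimensional odd subspace. Define $M_n(k)$ there by $\langle\psi|M_n(k)|\psi'\rangle=\hat\psi(k)^\dagger P_n(k)\hat\psi'(k)$. With $A=\sum_\alpha|\phi_\alpha\rangle\langle\phi_\alpha|$, we have $w_n=\tr AM_n$. The restricted propagator and retarded Green's function of $H$ are
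\begin{align}
\mathcal C(t)&=\sum_n\int dk\,M_n(k)e^{-iE_n(k)t},\\
g(E)&=-i\int_0^\infty e^{iEt}\mathcal C(t)\,dt .
\end{align}
For an even level at a TRIM, $P_n\hat\psi=0$ for every odd $\psi$. Hence $M_n$ and its gradient vanish there.

We apply a partition of unity to each level. Regions without cones or critical points contribute terms that decay faster than any power of $t$. Around a cone, use smooth dyadic shells $|q|\sim\delta=2^{-j}$. After rescaling $q$ and $E_n-e(0)$ by $\delta$, the amplitude and phase have uniformly bounded derivatives, and the phase gradient is bounded below. Four integrations by parts bound the shell's contribution by a constant times $\delta^3(1+t\delta)^{-4}$. The sum over shells is $O(t^{-3})$. Stationary phase~\cite[Thm.~7.7.5]{Hormander} at the critical points then gives
\begin{equation}
\mathcal C(t)=\sum_c\chi_ce^{-iE_ct}\left(B_ct^{-3/2}+B_c't^{-5/2}\right)+O(t^{-3}).
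\end{equation}
The sum runs over critical energies. By (R3), each comes from a single star of momenta, whose members share the constant $\chi_c\ne0$, and $B_c$ is the sum of $M_n$ over that star. For an even level at a TRIM, $B_c=0$, and $B'_c$ is the sum over the star of $-\frac i2\sum_{jl}(h^{-1})_{jl}\partial_j\partial_lM_n$. The weights $w_n$ are symmetric, so (R5) gives $\tr AB'_c\ne0$ in this case. In all other cases, (R4) gives $\tr AB_c\ne0$.

For $s=3/2$ and $5/2$, the integral $\int_1^\infty e^{ixt}t^{-s}dt$ is an entire function plus a nonzero multiple of $(x+i0)^{s-1}$. The transform of the $O(t^{-3})$ term differs from its linear Taylor polynomial by $O(x^2|\log|x||)$. With $\zeta=(x+i0)^{1/2}$, it follows that
\begin{equation}
g(E_c+x)=g_0+\gamma B_c\zeta+g_1x+\gamma'B_c'\zeta^3+o(|x|^{3/2}),
\end{equation}
where $\gamma,\gamma'\ne0$. At a noncritical energy, the same expansion holds without the fractional terms.

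Since $W$ preserves parity, Dyson's equation gives $\mu=-\operatorname{Im}F/\pi$ with $F=\tr[A(1-\lambda gW)^{-1}g]$. The derivative of $F$ with respect to $g$, at $g_0$ and in the direction $B$, is
\begin{equation}
\ell(B)=\tr\!\left[A(1-\lambda g_0W)^{-1}B(1-\lambda Wg_0)^{-1}\right].
\end{equation}
We require $\det(1-\lambda g_0W)\ne0$ at each critical or cone energy, $\ell(B'_c)\ne0$ for even levels at TRIM, and $\ell(B_c)\ne0$ at the other critical energies. After clearing denominators, these conditions say that finitely many polynomials in $\lambda W$ are nonzero. They hold at $\lambda=0$, so they exclude finitely many $\lambda$ for each $W$.

For an even level at a TRIM, we obtain
\begin{equation}
F=F_0+F_0'x+\gamma'\ell(B'_c)\zeta^3+o(|x|^{3/2}).
\end{equation}
Because $\zeta^3$ is real on one side of $E_c$ and imaginary on the other, $\operatorname{Im}F$ has a nonzero $|x|^{3/2}$ term on at least one side. This is a soft point. At every other critical energy, the same argument gives a nonzero $|x|^{1/2}$ term, which violates Eq.~\eqref{eq:soft}. At a noncritical cone energy, $c_+=c_-=0$.

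At any remaining energy, the level sets are empty or are compact analytic surfaces of isolated levels. Transport along $\nabla E_n/|\nabla E_n|^2$ shows that the spectral density of $g$ is analytic. Thus $g$ continues analytically across the real axis, and $F$ continues meromorphically. As $F$ is the Cauchy transform of a positive measure, its real poles are simple with real residues. They contribute sharp lines on an analytic background, and no soft point.

\medskip\noindent\textbf{Parity counting.}
Let $m_K^+$ be the total number of even levels at $K$, which depends only on the orbital basis. Count orbitals in Kramers pairs when $\mathcal T$ is present. Two orbitals exchanged by inversion contribute $8$ to $\sum_Km_K^+$. An orbital at the origin contributes $0$ or $8$, and one at another inversion center contributes $4$. The number of empty even levels is therefore
\begin{equation}
\sum_K(m_K^+-n_0+n_K^-)\equiv z_4\pmod4 .
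\end{equation}
The number of occupied even levels is $8n_0-\sum_Kn_K^-\equiv-z_4$. By (R3), soft points count these levels once per star. TRIM stars have size one in settings 1 and 3, and size one or three in setting 2. This proves Eq.~\eqref{eq:count} and the emission rule.

In settings 1 and 3, the site $e_j/2$ also has the full point symmetry. Moving the origin there multiplies parities by $e^{iK\cdot e_j}$. This changes $z_4$ by $\sum_{K\cdot e_j=\pi}(n_0-2n_K^-)\equiv2\nu_j$, which proves Eq.~\eqref{eq:weak}.

\medskip\noindent\textbf{Genericity.}
For (R1)--(R3) we use standard codimension arguments~\cite{vNW,Wasserman}. Identify nearby Bloch spaces by multiplication with $e^{iq\cdot r}$. The little group $G_k$ then acts near $k$ by constant matrices. In settings 1 and 2 it includes $I\mathcal T$, which fixes every momentum and squares to $-1$.

Any $G_k$-covariant perturbations near two inequivalent momenta can be matched through second order by an element of $V_R$. Indeed, extend them by symmetry to the two stars, which contain at most 24 points. Hermite interpolation by polynomials in the $e^{ik\cdot e_j}$ matches them with bounded degree. Taking the Hermitian part and averaging over the symmetries preserves both the match and the hopping range. This defines $R_0$.

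Divide the zone into strata $S$ of constant little group. The dimension of $S$ is that of the space of $G_k$-invariant vectors. Suppose that a map on an open subset of $V_R\times S$ is a submersion. The preimage of a semialgebraic set of codimension greater than $\dim S$ then has dimension less than $\dim V_R$, so almost every $H$ avoids that set on all of $S$. By interpolation, the map from $(H,k)$ to the covariant Taylor coefficients of $H(k+q)$ through second order is a submersion.

\textit{(R1).} In settings 1 and 2, the unitary little co-group is, apart from a factor of inversion, isomorphic to a subgroup of $D_2$ or $D_3$. All its irreducible spinor corepresentations have dimension two~\cite{BC}. They are distinguished only by parity, at a TRIM, and by threefold rotation eigenvalues, which are either $e^{\pm i\pi/3}$ or $-1$. Accordingly, $H(k)$ splits into real, complex or quaternionic Hermitian blocks, within which degeneracy has codimension $2$, $3$ or $5$. The blocks are quaternionic at general momenta and complex on mirror planes. Degeneracy within a block is thus avoided on every stratum.

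Several blocks occur only at isolated momenta and on threefold axes. At isolated momenta, which include the TRIM, all degeneracies are avoided. For a crossing on a threefold axis, $v$ lies along the axis and $|Lq|^2=l_z^2q_z^2+l_\perp^2q_\perp^2$. It is a cone unless $l_zl_\perp=0$ or $|v|=|l_z|$. These conditions raise the codimension from one to at least two, because the two axial slopes are independent and $q_x\pm iq_y$ is allowed to couple $|j_z|=1/2$ to $|j_z|=3/2$.

In setting 3, degeneracies at the TRIM are again avoided. Elsewhere, twofold and threefold degeneracies have codimensions $3$ and $8$. A twofold crossing fails to be a cone only if $\det L=0$ or $|(L^{T})^{-1}v|=1$, which has codimension $4$.

\textit{(R2).} Scalar perturbations change $(\nabla E_n,h)$ by any invariant vector and any invariant quadratic form. The condition $\nabla E_n=0=\det h$ therefore has codimension at least $\dim S+1$.

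By the implicit function theorem, nondegenerate critical points lie on countably many local analytic branches $k_c(H)$. Each remaining failure is the vanishing of an analytic function of $H$ on a branch or a pair of branches. It suffices to show that this function has a nonzero derivative at each of its zeros.

\textit{(R3).} Take $\delta H=P_n$ near the first critical point, and $\delta H=0$ near the second if it lies in another star. The first energy changes at unit rate, and the second is stationary.

\textit{(R4).} The span $U(k)$ of the $\hat\phi_\alpha(k)$ carries the odd representation $j=\frac12\oplus\frac32$. By the list above, it contains every irreducible type of $G_k$ except the even types at a TRIM. The same is immediate in setting 3. Suppose that $P_nU=0$ at a critical point covered by (R4). There is then a nonzero intertwiner $T:U\to\ran P_n$, which we extend by zero on $U^\perp$. Put $Y=T-T^\dagger$ and match $\delta H=[Y,H]$ through second order. This infinitesimal rotation leaves $k_c$ fixed and gives
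\begin{equation}
\delta(P_n\hat\phi_\alpha)=[Y,P_n]\hat\phi_\alpha=-T\hat\phi_\alpha ,
\end{equation}
which is nonzero for some $\alpha$.

\textit{(R5).} For an even level, $\mathbb R^3\otimes\ran P_n(K)$ is odd and so shares an irreducible component with $U(K)$. Hence there is a nonzero covariant map $T(q):U(K)\to\ran P_n(K)$ that is linear in $q$. The same rotation, with $Y=T(q)-T(q)^\dagger$, changes the linear term of $P_n\hat\phi_\alpha$ by $-T(q)\hat\phi_\alpha(K)$. For almost every $H$, these linear terms therefore do not all vanish, and $Q=\partial^2w_n$ is positive semidefinite and nonzero. The scalar perturbation $\delta H=|q|^2/2$ then fixes $Q$ and gives $\delta\beta=-\tr(h^{-2}Q)<0$. This completes the proof of Theorem~\ref{thm:count}.

\medskip\noindent\textbf{Broadening and sampling.}
For each $\phi$, almost every $H$ is regular, and the excluded $W$ lie in the zero set of a nonzero polynomial. These conditions are Borel measurable. By Fubini's theorem, Eq.~\eqref{eq:count} holds on a set $\Omega_0\subset\Omega$ of full measure. The function $s_\theta(\omega)$ is jointly analytic, since the projector onto the positive spectrum of $H+W$ is a contour integral of its resolvent.

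If two broadened spectra agree in a window, they agree everywhere. Their common Fourier transform has the form $\hat\rho(t)e^{-\Gamma|t|}$, where $\rho$ is the compactly supported absorption measure shifted by $E_0$. Unless $\rho=0$, the jump of the derivative at $t=0$ determines $\Gamma$. In either case $\rho$, and hence $N$, is determined. Thus the spectrum in the window determines $y$ on $\Omega_0$.

For finite sampling we adapt an argument of Sontag~\cite{Sontag}. Fix $\theta$, and suppose that $f=s_{\theta'}-s_\theta$ is not identically zero but vanishes at every $\omega_j$. These zeros have finite orders $r_j$. For given orders, the conditions
\begin{equation}
f^{(r_j-1)}(\omega_j)=0\ne f^{(r_j)}(\omega_j),\qquad j=1,\dots,m,
\end{equation}
define a $D$-dimensional manifold of points $(\theta',\omega_1,\dots,\omega_m)$. Its projection to the $m=D+1$ sampling energies has measure zero, and there are countably many choices of orders. The set of bad pairs $(\theta,\omega)$ is $\sigma$-compact, so Fubini's theorem applies again. For almost every set of energies and almost every $\theta$, the equality $X(\theta')=X(\theta)$ implies $s_{\theta'}=s_\theta$. Intersecting with $\Omega_0$ proves Theorem~\ref{thm:learn}(i).

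\medskip\noindent\textbf{Machine learning.}
Let $\mathcal K$ be the union of the boxes. We use three facts of subanalytic geometry.
\begin{enumerate}
\item The sets $\mathcal K$ and $X(\mathcal K)$ have finite partitions into connected subanalytic manifolds such that $X$ maps each piece submersively onto a piece~\cite[Part~I, Sec.~1.7]{GM}.
\item A compact subanalytic set is the analytic image of a compact manifold of the same dimension~\cite[Thm.~0.1]{BM}. If that dimension is below $D$, its $r$-neighborhood in $\mathbb R^D$ consequently has volume $O(r)$ for $r\le1$.
\item If $f_1$ and $f_2$ are continuous subanalytic functions on a compact subanalytic set, and $f_1=0$ implies $f_2=0$, then $|f_1|\ge c|f_2|^u$ for some $c,u>0$. This is the \L{}ojasiewicz inequality~\cite[Thm.~6.4]{BM}.
\end{enumerate}

Two $D$-dimensional pieces with different labels cannot map onto the same piece. Otherwise, the good parameters of (i) in each would have an image of full measure in that piece, and the two images would intersect. Let $Z$ be the compact union of the lower-dimensional pieces of $\mathcal K$. Applying the third fact to pairs with $y(\theta)\ne y(\theta')$ gives
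\begin{equation}
|X(\theta)-X(\theta')|\ge c\,[\dist(\theta,Z)\dist(\theta',Z)]^u .
\end{equation}

For bins of side $\delta$, choose $r$ with $cr^{2u}=2(\sqrt m\,\delta+2\epsilon)$. Two examples with different labels, both farther than $r$ from $Z$, cannot fall in the same bin. By the second fact, some labeling of the bins has error $O(r)$.

The noisy inputs lie in a bounded set, which meets $O(\delta^{-m})$ bins. Majority vote minimizes the training error over all labelings of these bins. Hoeffding's inequality and a union bound over the labelings limit its expected excess error to $O((\delta^{-m}/N_{\rm tr})^{1/2})$~\cite{DGL}. With $\delta=N_{\rm tr}^{-1/(2m)}$, we find
\begin{equation}
P_{\rm err}\le C'\left[(\epsilon+N_{\rm tr}^{-1/(2m)})^{1/(2u)}+N_{\rm tr}^{-1/4}\right].
\end{equation}
This gives Eq.~\eqref{eq:rate} with $\kappa=\min\{1/(4um),1/4\}$ and completes the proof of Theorem~\ref{thm:learn}.

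\end{document}
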